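\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The genealogy of a sample from a branching process of prescribed size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\textsc{Abstract}}
Run a binary branching process up to time $T$, with a birth rate depending on time and a death rate depending on time and age, and draw $k$ of the $N$ survivors uniformly. Lambert proved that the $k-1$ node depths of the genealogy of this sample form a mixture of iid sequences. His theorem relies on $N$ being geometric. Now give $N$ an arbitrary law, for example by conditioning on its value. For $k\ge3$, we show that the node depths are a mixture of iid sequences if and only if $P(N=k+m)/\binom{k+m}{k}$, $m\ge0$, is a moment sequence, and we identify the mixture. The condition fails when $N>k$ is fixed. However, for every $k$ and every law of $N$, the law of the node depths is at most $\sqrt{3/2}$ times a mixture of iid laws, and at most $\sqrt2$ times a mixture of laws of Bernoulli sampled trees. Both constants are optimal. Finally, we allow arbitrary reproduction, nonbinary and non-Markovian. For time-homogeneous processes, Lambert's conclusion then holds for all $k$ and $T$ only if the genealogy of the whole population is a coalescent point process.

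\bigskip
\noindent\textit{Running head.} Sampling from a branching process of prescribed size.\\
\textit{Key words and phrases.} Coalescent point process; splitting tree; incomplete sampling; finite de Finetti theorem; moment problem; Crump--Mode--Jagers process.

\section*{\textsc{Introduction}}

\subsection*{Model and objective of the paper}

A population is founded by one particle at time $0$. Particles behave independently. They give birth to one daughter at a time, at a rate that may depend on time, and die at a rate that may depend on time and age. We observe the population at time $T$, given that the number $N$ of survivors is positive. Drawing each daughter to the right of her mother orders the survivors. Their genealogy, the \emph{reduced tree}, is then encoded by the \emph{node depths} $H_1,\dots,H_{N-1}$, the coalescence times of consecutive survivors. The coalescence time of any two survivors is the largest node depth lying between them.

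A \emph{$k$-sample} is a uniform set of $k$ survivors, drawn conditional on $N\ge k$. A \emph{Bernoulli sample} keeps each survivor independently with probability $y$. Lambert \cite{L18} showed that the genealogy of a $k$-sample is a mixture of genealogies of Bernoulli samples, so that its node depths are conditionally iid.

This result averages over the population size, whose law is geometric. In applications the size is often known, at least roughly, as with the number of species in a clade. Our objective is to find what becomes of the representation when $N$ has an arbitrary law. Theorem~\ref{thm:exact} says exactly when it survives. Theorem~\ref{thm:main} says that it always survives up to a factor $\sqrt{3/2}$, which cannot be lowered. Theorem~\ref{thm:cmj} deals with the other hypothesis of \cite{L18}, namely the reproduction mechanism.

\subsection*{Coalescent point processes}

A \emph{coalescent point process} (CPP) with height $T$ is the tree whose node depths are independent copies of a variable $H$, stopped just before the first copy that exceeds $T$. The reduced tree of the process above is a CPP \cite{L10,LS13}. Until the section on general branching processes, $H$ has a density and $a:=P(H<T)\in(0,1)$. Thus $P(N=n)=(1-a)a^{n-1}$, and given $N$ the node depths are iid, distributed as $H$ conditional on $H<T$.

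We keep this conditional law of the tree given $N$, but we let $N$ have \emph{any} law $p=(p_n)_{n\ge1}$. This covers conditioning the branching process on $N=n$, on $N\in A$, or on a noisy measurement of $N$.

We measure a depth $t$ by $x=P(H<t\mid H<T)$. This change of scale commutes with maxima and is almost surely inverted by the quantile function, so it affects none of our statements. From now on, the node depths of the full tree given $N$ are iid uniform on $(0,1)$.

Let $k\ge2$ and $P(N\ge k)>0$. We write $X_1,\dots,X_{k-1}$ for the node depths of the $k$-sample, $\Pi_k^p$ for their joint law, and $\Pi_{k,n}$ for this law when $N=n$. Hence
\begin{equation}\label{eq:convex}
\Pi_k^p=\sum_{n\ge k}P(N=n\mid N\ge k)\,\Pi_{k,n}.
\end{equation}
Let $\mathcal M_k$ be the set of all mixtures of iid laws $\pi^{\otimes(k-1)}$, with $\pi$ ranging over the probability measures on $[0,1]$. We write $\Pi\le CQ$ if $\Pi(A)\le CQ(A)$ for all events $A$, and we set $\|\Pi-Q\|=\sup_A|\Pi(A)-Q(A)|$.

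\section*{The case of a Bernoulli sample}

For $q\in(-1,1)$, let $\Gamma_{q,k}$ be the law of $k-1$ iid variables with density
\[
\gamma_q(x):=\frac{1-q}{(1-qx)^2},\qquad 0<x<1 ,
\]
that is, with distribution function $(1-q)x/(1-qx)$.

By \cite{LS13}, a Bernoulli sample of a CPP spans a CPP whose typical node depth $H_y$ satisfies $1/P(H_y>t)=1-y+y/P(H>t)$. On our scale, $P(H_y<t)=yax/(1-a(1-y)x)$. So the Bernoulli sampled tree, conditioned to have $k$ tips, has law $\Gamma_{q,k}$ with $q=a(1-y)$. Every $q\in[0,1)$ arises in this way if $a$ is allowed to vary, which does not change the law of the full tree given $N$. We write $\mathcal B_k\subset\mathcal M_k$ for the set of mixtures of the laws $\Gamma_{q,k}$, $q\in[0,1)$.

The result that we extend reads as follows.

\begin{thm}[Lambert \cite{L18}]\label{thm:lambert}
If $p_n=(1-a)a^{n-1}$, then
\[
\Pi_k^p=\int_0^1\frac{k(1-a)y^{k-1}}{(1-a(1-y))^{k+1}}\,\Gamma_{a(1-y),k}\,dy .
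\]
\end{thm}

\section*{The case of a $k$-sample}

\subsection*{Law of the tree conditional on $N$}

Throughout, $m=n-k$ is the number of unsampled tips, and $x_k:=1$. The first statement is the likelihood of \cite{LS13,L18}, written with a generating function.

\begin{prop}\label{prop:density}
The law $\Pi_{k,n}$ has density $h_m(x)/\binom nk$ on $(0,1)^{k-1}$, where
\[
\sum_{m\ge0}h_m(x)z^m=\prod_{i=1}^k(1-x_iz)^{-2}.
\]
\end{prop}

\begin{proof}
The sampled tips split the unsampled ones into $k+1$ gaps. The vector $(g_0,\dots,g_k)$ of gap sizes is uniform over the $\binom nk$ vectors of nonnegative integers with sum $m$. Given the gaps, the $X_i$ are independent, and $X_i$ is the maximum of $g_i+1$ uniform variables, with density $(g_i+1)x^{g_i}$. Now $\sum_g(g+1)(xz)^g=(1-xz)^{-2}$, and the two outer gaps contribute $(1-z)^{-2}$.
\end{proof}

In particular $\Pi_{k,k}=\Gamma_{0,k}$. For $m\ge1$, we compare $\Pi_{k,n}$ with one Bernoulli sampled tree. Set
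\[
\theta:=\frac m{k+1},\qquad q_*:=\frac{\theta}{1+\theta}=\frac{m}{n+1},\qquad v_i:=\frac{(1-q_*)x_i}{1-q_*x_i}\quad(1\le i\le k).
\]
Under $\Gamma_{q_*,k}$, the variables $v_1,\dots,v_{k-1}$ are iid uniform, and $v_k=1$. Let $M_v$ be a sum of $2k$ independent geometric variables on $\{0,1,\dots\}$, with means $\theta v_1,\theta v_1,\dots,\theta v_k,\theta v_k$. For real $r>0$, put
\[
b(r):=\max_{0<q<1}\binom{r+m-1}{m}q^m(1-q)^r=\frac{r(r+1)\cdots(r+m-1)}{m!}\,\frac{m^mr^r}{(r+m)^{r+m}}.
\]

\begin{prop}\label{prop:bern}
For $n>k\ge2$, the likelihood ratio $R:=d\Pi_{k,n}/d\Gamma_{q_*,k}$ satisfies
\[
R(x)=\frac{P(M_v=m)}{b(k+1)}\le\sqrt{\frac{2n}{n+k}} .
\]
\end{prop}

\begin{proof}
The geometric law with mean $\theta v_i$ has failure probability $q_*x_i$. Therefore $P(M_v=m)=q_*^mh_m(x)\prod_{i\le k}(1-q_*x_i)^2$. Since $b(k+1)=\binom nkq_*^m(1-q_*)^{k+1}$, the equality follows from Proposition~\ref{prop:density}.

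A geometric variable with mean $\lambda$ is a Poisson variable with random mean $\lambda E$, where $E$ is standard exponential. So $M_v$ is Poisson with mean $\sum_{j\le2k}\lambda_jE_j=WG$, where $G=\sum_jE_j$ has a Gamma law with shape $2k$ and is independent of $W$. Given $W$, the variable $M_v$ is negative binomial with shape $2k$. Hence $P(M_v=m)\le b(2k)$.

For $t>1$,
\[
\frac1t-\int_t^{t+1}\frac{du}u\le\frac1t-\frac1{t+1/2}\le\frac12\Big(\frac1{t-1}-\frac1t\Big).
\]
Summing over $t=r,\dots,r+m-1$ gives, for $r>1$,
\[
(\log b)'(r)=\sum_{j=0}^{m-1}\frac1{r+j}-\int_r^{r+m}\frac{du}{u}\le\frac12\Big(\frac1{r-1}-\frac1{r-1+m}\Big).
\]
It follows that
\[
\log\frac{b(2k)}{b(k+1)}\le\frac12\int_k^{2k}\Big(\frac1t-\frac1{t+m}\Big)dt=\frac12\log\frac{2n}{n+k}.\qedhere
\]
\end{proof}

\subsection*{Main results}

When $k=2$ there is one node depth, and $\Pi^p_2\in\mathcal M_2$ trivially. For larger samples, the answer depends on the sequence
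\[
w_m:=\frac{P(N=k+m\mid N\ge k)}{\binom{k+m}k},\qquad m\ge0 .
\]

\begin{thm}\label{thm:exact}
Fix $k\ge3$ and any law $p$ with $P(N\ge k)>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Pi_k^p\in\mathcal M_k$.
\item[(ii)] $E[\phi(X_1)\phi(X_2)]\ge0$ for every bounded real Borel function $\phi$.
\item[(iii)] There is a finite measure $\nu$ on $(-1,1)$ such that $w_m=\int q^m\,\nu(dq)$ for all $m\ge0$.
\end{itemize}
In this case $\mu(dq):=(1-q)^{-k-1}\nu(dq)$ is a probability measure, and
\[
\Pi_k^p=\int\Gamma_{q,k}\,\mu(dq).
\]
\end{thm}

To measure the failure of (i), let $C_{k,n}$ be the infimum of the numbers $C$ such that $\Pi_{k,n}\le CQ$ for some $Q\in\mathcal M_k$. Define $B_{k,n}$ in the same way with $\mathcal B_k$ in place of $\mathcal M_k$, and let $d_{k,n}:=\inf_{Q\in\mathcal M_k}\|\Pi_{k,n}-Q\|$.

\begin{thm}\label{thm:main}
For every $k\ge2$ and every law $p$ with $P(N\ge k)>0$, there are $Q\in\mathcal M_k$ and $Q'\in\mathcal B_k$ such that
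\[
\Pi_k^p\le\sqrt{3/2}\;Q\qquad\text{and}\qquad\Pi_k^p\le\sqrt2\;Q'.
\]
Both constants are optimal. More precisely, if $k\to\infty$ and $k/n\to\rho\in[0,1]$, then
\begin{equation}\label{eq:limits}
C_{k,n}\to\sqrt{\frac3{2+\rho}},\qquad B_{k,n}\to\sqrt{\frac2{1+\rho}},\qquad
d_{k,n}\to\Big\|\mathcal N\Big(0,\frac{2+\rho}3\Big)-\mathcal N(0,1)\Big\| ,
\end{equation}
where $\mathcal N(0,\sigma^2)$ is the centred normal law with variance $\sigma^2$.
\end{thm}

We record some consequences. The first one contains Theorem~\ref{thm:lambert}, which is the case $j=0$.

\begin{cor}\label{cor:examples}
Let $k\ge3$ and $P(N\ge k)>0$.
\begin{itemize}
\item[(a)] If $p_n\propto\binom nja^n$ with $0\le j<k$, then $\Pi_k^p$ is the mixture of the laws $\Gamma_{a(1-y),k}$ for a density on $(0,1)$ proportional to $y^{k-j-1}(1-a(1-y))^{-k-1}$.
\item[(b)] If $p_k=0$, or if $N$ is bounded and $P(N>k)>0$, then $\Pi_k^p\notin\mathcal M_k$. In particular $\Pi_{k,n}\notin\mathcal M_k$ for all $n>k$.
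\item[(c)] The samples of all sizes have conditionally iid node depths if and only if the samples of sizes $3$ and $4$ do, and if and only if $\big(p_{m+3}/\binom{m+3}3\big)_{m\ge0}$ is the moment sequence of a measure on $[0,1)$.
\end{itemize}
\end{cor}

\begin{cor}\label{cor:cond}
Whatever the law of $N$, the node depths of a $k$-sample are distributed as a conditionally iid sequence, conditioned on an event of probability $\sqrt{2/3}$. Their law is within total variation distance $1-\sqrt{2/3}<0.184$ of $\mathcal M_k$.
\end{cor}

Corollary~\ref{cor:cond} follows from Theorem~\ref{thm:main} by drawing from $Q$ and accepting the result with probability $\sqrt{2/3}\,d\Pi_k^p/dQ$. We now prove the other statements.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Clearly (i) implies (ii).

Assume (ii). For $i+j=l$, the probability that the gaps satisfy $g_1=i$ and $g_2=j$ is
\begin{equation}\label{eq:r}
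r_l:=\sum_{h\ge0}\binom{h+k-2}{k-2}w_{l+h},
\end{equation}
because the other $k-1$ gaps share the remaining $h$ unsampled tips. Thus $\sum_l(l+1)r_l=1$, and $P(X_1\le s,X_2\le t)=\sum_{i,j}r_{i+j}s^{i+1}t^{j+1}$.

Fix real numbers $e_0,\dots,e_d$ and distinct points $t_0,\dots,t_d\in(0,1)$. For $\varepsilon\in(0,1)$, solve the Vandermonde system
\[
\sum_{l=0}^d c_l(\varepsilon t_l)^{i+1}=e_i,\qquad 0\le i\le d.
\]
Then $c_l=O(\varepsilon^{-d-1})$, so the same sums for $i>d$ are $O(\varepsilon)$, uniformly in $i$. Apply (ii) to $\phi=\sum_lc_l\mathbf 1_{[0,\varepsilon t_l]}$ and let $\varepsilon\to0$. We obtain $\sum_{i,j\le d}r_{i+j}e_ie_j\ge0$.

By Hamburger's theorem \cite{W41}, a sequence whose Hankel matrices are all positive semidefinite is the moment sequence of a positive measure on $\mathbb R$. So $r_l=\int q^l\,\eta(dq)$, and $\eta$ is carried by $(-1,1)$ because $r_{2l}\to0$. Applying the difference operator $(r_l)\mapsto(r_l-r_{l+1})$ to \eqref{eq:r} a total of $k-1$ times gives $w_m=\int q^m(1-q)^{k-1}\eta(dq)$. This is (iii).

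Assume (iii). Summing over even $m$ only, we get
\[
1\ge\sum_{m\text{ even}}\binom{k+m}kw_m\ge\frac12\int(1-|q|)^{-k-1}\nu(dq).
\]
For fixed $x\in(0,1)^{k-1}$ we have $\sum_mh_m(x)|q|^m=O((1-|q|)^{-2})$, so Fubini's theorem applies. By \eqref{eq:convex} and Proposition~\ref{prop:density}, the density of $\Pi_k^p$ is
\[
\sum_mw_mh_m(x)=\int\prod_{i=1}^k(1-qx_i)^{-2}\,\nu(dq)=\int\prod_{i=1}^{k-1}\gamma_q(x_i)\,\mu(dq).
\]
Integrating in $x$ shows that $\mu$ has mass $1$. This proves (i) and the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In case (a),
\[
w_m\propto\frac{a^mm!}{(m+k-j)!}\propto\int_0^aq^m(a-q)^{k-j-1}dq,
\]
and we substitute $q=a(1-y)$.

For (b), suppose that (iii) holds. If $w_0=0$, then $\nu=0$, which is absurd. If $w_m=0$ for some even $m\ge2$, then $\nu$ is carried by $\{0\}$, so that $P(N>k)=0$.

For (c), we may assume $P(N\ge4)>0$. Suppose that (iii) holds for some sample size $k$. Since $\binom n{k+1}=\frac{n-k}{k+1}\binom nk$, the sequence attached to the size $k+1$ is proportional to
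\[
\frac{w_{m+1}}{m+1}=\int_0^1t^m\,\nu\big((t,1)\big)\,dt-\int_{-1}^0t^m\,\nu\big((-1,t)\big)\,dt .
\]
A finite signed measure on $[-1,1]$ is determined by its moments. So (iii) holds for $k+1$ if and only if $\nu$ is carried by $[0,1)$, and the new measure is then also carried by $[0,1)$. Induction from $k=3$ concludes.
\end{proof}

Theorem~\ref{thm:main} rests on two lemmas. The first one builds the dominating mixture by letting the parameter $q$ become complex.

\begin{lem}\label{lem:contour}
Let $n>k\ge2$, and set $\alpha=k/n$, $\beta=1-\alpha$ and $\omega=2/(k\beta(2+\alpha))$. There is $Q\in\mathcal M_k$ such that $\Pi_{k,n}\le KQ$, where
\begin{equation}\label{eq:K}
K^2\le\frac3{2+\alpha}\,e^{(2+\alpha)\omega/12}\Big(\frac1{\sqrt{1+\omega}}+\frac\omega{6\beta^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
\emph{The mixture.} Consider the curve
\[
z(u):=e^{i\alpha u}\,\frac{\sin\beta u}{\sin u},\qquad-\pi<u<\pi .
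\]
Expanding $\sin(\alpha u+\beta u)$ shows that $1-z(u)=e^{-i\beta u}\sin(\alpha u)/\sin u$. The argument of $z(u)$ increases from $-\alpha\pi$ to $\alpha\pi$, its modulus tends to infinity at both ends, and the curve meets the real axis only at $z(0)=\beta<1$.

The rational function $z^{-m-1}\prod_{i\le k}(1-x_iz)^{-2}$ is $O(|z|^{-2})$ at infinity. It has residue $h_m(x)$ at $0$, and its other poles lie in $[1,\infty)$. Close the curve by a large arc through the negative axis, apply the residue theorem, and take moduli. This gives
\[
h_m(x)\le\frac1{2\pi}\int_{-\pi}^\pi\frac{|z'|}{|z|^{m+1}|1-z|^2}\prod_{i=1}^{k-1}\frac1{|1-zx_i|^2}\,du .
\]
The right-hand side is a positive combination of products. Put
\[
I(u):=\int_0^1\frac{dx}{|1-z(u)x|^2},\qquad L(u):=\frac{|z'|}{|z|\,|1-z|^2\,I}.
\]
Let $Q$ be the law obtained by drawing $u$ with density proportional to $|z|^{-m}I^kL$, and then $k-1$ iid variables with density $|1-z(u)x|^{-2}/I(u)$. We have $\Pi_{k,n}\le KQ$ with
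\begin{equation}\label{eq:Kint}
K=\binom nk^{-1}\frac1{2\pi}\int_{-\pi}^\pi|z|^{-m}I^kL\,du ,
\end{equation}
and it remains to bound this integral.

\emph{The factor $|z|^{-m}I^k$.} Write $S(u)=\sin(u)/u$. By Euler's product, $\log S(u)=-\sum_{j\ge1}c_ju^{2j}$ on $(-\pi,\pi)$, where all $c_j$ are positive and $c_1=1/6$. Taking imaginary parts in $\int_0^1z(1-zx)^{-1}dx=-\log(1-z)$ gives $I\cdot\operatorname{Im}z=\beta u$. Hence
\[
I=\frac{S(u)}{\alpha S(\alpha u)S(\beta u)},\qquad|z|=\frac{\beta S(\beta u)}{S(u)},
\]
and
\[
\alpha^k\beta^m|z|^{-m}I^k=\frac{S(u)^n}{S(\beta u)^nS(\alpha u)^k}=\exp\Big(-n\sum_{j\ge1}c_j(1-\beta^{2j}-\alpha^{2j+1})u^{2j}\Big).
\]
Every term of the last series is nonnegative, and $1-\beta^2-\alpha^3=\alpha\beta(2+\alpha)$. Keeping the first term only,
\begin{equation}\label{eq:gauss}
|z|^{-m}I^k\le\alpha^{-k}\beta^{-m}e^{-Au^2},\qquad A:=\frac{k\beta(2+\alpha)}6=\frac1{3\omega}.
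\end{equation}

\emph{The factor $L$.} We have $1/(1-z)=e^{i\beta u}G(u)$, where $G(u)=S(u)/(\alpha S(\alpha u))$. Differentiating gives $|z'|/|1-z|^2=G\sqrt{\beta^2+(G'/G)^2}$. Since $|z|I=\beta/(\alpha S(\alpha u))$, we get
\[
L^2=S(u)^2\Big(1+\frac{(G'/G)^2}{\beta^2}\Big).
\]
Now $G'/G=-\sum_j2jc_j(1-\alpha^{2j})u^{2j-1}$, so $|G'/G|\le|S'/S|$. Moreover $S(u)^2\le e^{-u^2/3}$, and $|S'(u)|=|\int_0^1t\sin(ut)\,dt|\le|u|/3$. Therefore
\[
L^2\le e^{-u^2/3}+\frac{u^2}{9\beta^2}.
\]
The Cauchy--Schwarz inequality for the weight $e^{-Au^2}$ on $\mathbb R$ now gives
\begin{equation}\label{eq:CS}
\int_{-\pi}^\pi e^{-Au^2}L\,du\le\sqrt{\frac\pi A}\,\Big(\frac1{\sqrt{1+\omega}}+\frac\omega{6\beta^2}\Big)^{1/2}.
\end{equation}

Finally, Stirling's bounds $1\le j!/(\sqrt{2\pi j}\,(j/e)^j)\le e^{1/(12j)}$ yield
\[
\binom nk\ge\frac{\alpha^{-k}\beta^{-m}}{\sqrt{2\pi k\beta}}\,e^{-1/(12k\beta)},
\]
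where we used $1/k+1/m=1/(k\beta)$. Insert this bound, \eqref{eq:gauss} and \eqref{eq:CS} into \eqref{eq:Kint}. Since $k\beta/(2A)=3/(2+\alpha)$ and $1/(6k\beta)=(2+\alpha)\omega/12$, we obtain \eqref{eq:K}.
\end{proof}

The second lemma gives the limit of the likelihood ratio in Proposition~\ref{prop:bern}. Set
\[
Z:=\sqrt{12/k}\,\sum_{i<k}\big(v_i-\tfrac12\big).
\]

\begin{lem}\label{lem:llt}
Let $k\to\infty$ and $k/n\to\rho<1$. For each $k$, choose $v_1,\dots,v_{k-1}\in[0,1]$, in such a way that $k^{-1}\sum v_i\to1/2$ and $k^{-1}\sum v_i^2\to\kappa$. Then, with $\sigma^2:=\rho+2\kappa(1-\rho)$,
\[
R-\frac1\sigma\exp\Big(-\frac{(1-\rho)Z^2}{6\sigma^2}\Big)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $s^2=(k+1)\theta(1+\theta)$. Since $\theta/(1+\theta)\to1-\rho>0$, we have $m\to\infty$, and Stirling's formula gives $s\,b(k+1)\to(2\pi)^{-1/2}$. Also
\[
\frac{\operatorname{Var}M_v}{s^2}=\frac2{s^2}\sum_{i\le k}\theta v_i(1+\theta v_i)\to\sigma^2,\qquad
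\frac{EM_v-m}s=Z\sqrt{\frac{k\theta}{3(k+1)(1+\theta)}},
\]
and the last square root tends to $\sqrt{(1-\rho)/3}$.

Let $\varphi$ be the characteristic function of $(M_v-EM_v)/s$. A geometric variable with mean $\lambda$ has third absolute central moment at most $7\lambda(1+\lambda)^2$. So the Lyapunov ratio is $O(k^{-1/2})$, and $\varphi(t)\to e^{-\sigma^2t^2/2}$.

For large $k$, at least $k/4$ of the $v_i$ are at least $1/4$. For $|t|\le\pi s$, the inequality $2(1-\cos(t/s))\ge4t^2/(\pi s)^2$ then gives
\begin{align*}
|\varphi(t)|&=\prod_{i\le k}\Big(1+2\theta v_i(1+\theta v_i)\big(1-\cos(t/s)\big)\Big)^{-1}\\
&\le\Big(1+\frac{t^2}{4\pi^2(k+1)}\Big)^{-k/4}\le\Big(1+\frac{t^2}{20\pi^2}\Big)^{-1}.
\end{align*}
By Fourier inversion and dominated convergence, $sP(M_v=m)$ differs by $o(1)$ from the $\mathcal N(0,\sigma^2)$ density at $(m-EM_v)/s$. Proposition~\ref{prop:bern} concludes.
\end{proof}

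\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The two inequalities.} By \eqref{eq:convex}, it is enough to treat $\Pi_{k,n}$, and we may assume $n>k$. Proposition~\ref{prop:bern} gives the constant $\sqrt2$. It also gives the constant $\sqrt{3/2}$ when $n\le3k$. The case $k=2$ being trivial, there remains the case $k\ge3$, $n>3k$.

Here $\alpha\le1/3$ and $\omega\le1/2$ in Lemma~\ref{lem:contour}. On these ranges, convexity gives $(1+\omega)^{-1/2}\le1-\omega/3$ and $\beta^{-2}\le1+15\alpha/4$. Also $\log(1+\alpha/2)\ge\alpha/(2+\alpha)\ge3\alpha/7$. By \eqref{eq:K},
\[
\log\frac{2K^2}3\le-\frac{3\alpha}7+\omega\Big(\frac{2+\alpha}{12}-\frac13+\frac16+\frac{5\alpha}8\Big)=\alpha\Big(\frac{17\omega}{24}-\frac37\Big)<0 .
\]

\emph{Upper bounds in \eqref{eq:limits}.} If $\rho=1$, all three limits follow from Proposition~\ref{prop:bern}, because $1\le C_{k,n}\le B_{k,n}$ and $d_{k,n}\le1-1/C_{k,n}$. Let $\rho<1$. Lemma~\ref{lem:contour}, in which $\omega\to0$, gives the upper bound for $C_{k,n}$. Proposition~\ref{prop:bern} gives the one for $B_{k,n}$.

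Put $\sigma^2=(2+\rho)/3$ and let $\xi$ be standard normal. Under $\Gamma_{q_*,k}$, the $v_i$ can be realized as the first terms of a single iid uniform sequence. Lemma~\ref{lem:llt} then applies almost surely, with $\kappa=1/3$. Together with the central limit theorem, it shows that $(Z,R)$ converges in law to $(\xi,f(\xi))$, where
\[
f(t):=\frac1\sigma\exp\Big(-\frac{(1-\sigma^2)t^2}{2\sigma^2}\Big)
\]
is the density of $\mathcal N(0,\sigma^2)$ with respect to $\mathcal N(0,1)$. As $R$ is bounded,
\[
d_{k,n}\le\|\Pi_{k,n}-\Gamma_{q_*,k}\|=\tfrac12E|R-1|\longrightarrow\|\mathcal N(0,\sigma^2)-\mathcal N(0,1)\| .
\]

\emph{Lower bounds for $C_{k,n}$ and $d_{k,n}$.} For $c>0$, consider the event
\[
\mathcal E_k:=\Big\{|Z|\le c,\quad\Big|\frac1{k-1}\sum_{i<k}\big(v_i-\tfrac12\big)^2-\frac1{12}\Big|\le k^{-1/4}\Big\}.
\]
Under $\Gamma_{q_*,k}$, the second condition holds with probability tending to $1$. Hence
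\[
\Pi_{k,n}(\mathcal E_k)\to E[f(\xi);|\xi|\le c]=P(|\sigma\xi|\le c).
\]
We claim that
\begin{equation}\label{eq:claim}
\limsup\sup_{Q\in\mathcal M_k}Q(\mathcal E_k)\le P(|\xi|\le c).
\end{equation}
It suffices to consider iid laws, along a subsequence on which the probability of $\mathcal E_k$ stays away from $0$. The $v_i$ are then iid in $[0,1]$, and Chebyshev's inequality forces their mean to tend to $1/2$ and their variance to $1/12$. By the Berry--Esseen theorem, the distribution function of $Z$ is uniformly within $o(1)$ of that of a normal law with variance $1$ and some mean depending on $k$. Such a law gives $[-c,c]$ a mass at most $P(|\xi|\le c)$. This proves \eqref{eq:claim}.

We deduce that
\[
\liminf C_{k,n}\ge\frac{P(|\sigma\xi|\le c)}{P(|\xi|\le c)},\qquad\liminf d_{k,n}\ge P(|\sigma\xi|\le c)-P(|\xi|\le c).
\]
Let $c\to0$ in the first bound, and choose $c$ with $f(c)=1$ in the second.

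\emph{Lower bound for $B_{k,n}$.} Let $x^*$ be the point whose coordinates all equal $1/(2-q_*)$, so that $v_i=1/2$ for $i<k$. Differentiation shows that $q\mapsto\gamma_q(1/(2-q_*))$ is maximal at $q=q_*$. So every law in $\mathcal B_k$ has a density at $x^*$ no larger than that of $\Gamma_{q_*,k}$. All these densities are continuous on $(0,1)^{k-1}$, as is that of $\Pi_{k,n}$. Hence $B_{k,n}\ge R(x^*)$. By Lemma~\ref{lem:llt} with $\kappa=1/4$ and $Z=0$, this tends to $\sqrt{2/(1+\rho)}$.

The case $\rho=0$ of \eqref{eq:limits} shows that the two constants are optimal.
\end{proof}

\section*{The case of a general branching process}

We now leave $N$ with its natural law and drop the assumptions on reproduction. In a \emph{Crump--Mode--Jagers process}, a particle born at time $t$ receives a lifetime $\zeta\in(0,\infty]$ and a collection of birth times in $(t,t+\zeta]$, repetitions allowed. It is alive on $[t,t+\zeta)$. The joint law of these data is arbitrary, but depends only on $t$. Given $t$, they are independent of the lives of the particles outside its own clade. We assume that finitely many particles are born in bounded time. The process is \emph{homogeneous} if the law of a life, viewed from its birth, does not depend on $t$.

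A mother lies to the left of her descendants, and sisters are arranged from left to right by decreasing birth time, with twins in a fixed order. Depths are measured on the original time scale, and ties may occur. Accordingly, a CPP is now a random finite sequence whose law, restricted to length $l\ge0$, is $(1-|\psi|)\psi^{\otimes l}$, for some measure $\psi$ of mass $|\psi|<1$.

When $N\ge2$, let $H^*$ be the largest node depth and $D$ its multiplicity. Cutting the sequence of node depths at these $D$ places leaves blocks $W_0,\dots,W_D$, possibly empty. They encode the subtrees stemming from the deepest node.

\begin{thm}\label{thm:cmj}
\begin{itemize}
\item[(a)] Fix $T$. The node depths of the $k$-sample are exchangeable for every $k$ if and only if, conditional on $(H^*,D)$, the blocks $W_0,\dots,W_D$ are iid CPPs.
\item[(b)] Suppose that the process is homogeneous, and that a particle has at least two daughters with positive probability. The node depths of the $k$-sample are conditionally iid for every $k$ and $T$ if and only if the reduced tree is a CPP for every $T$.
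\end{itemize}
\end{thm}

\begin{proof}
\emph{From the samples to the full tree.} Let $\Delta$ be the operation of deleting a uniform tip. It either drops an end node depth or replaces a uniformly chosen adjacent pair by its maximum. If $(X_1,\dots,X_k)$ is exchangeable, the second outcome is distributed as a uniform reordering of $(X_1\vee X_2,X_3,\dots,X_k)$. So $\Delta$ preserves exchangeability.

Let $\Lambda_k$ be the law of the $k$-sample restricted to $\{N\ge k\}$, and let $\Lambda'_k$ be the law of the full tree restricted to $\{N=k\}$. Then $\Lambda'_k=\Lambda_k-\Delta\Lambda_{k+1}$ and $\Lambda_k=\sum_{n\ge k}\Delta^{n-k}\Lambda'_n$. So all the samples are exchangeable if and only if the full tree is exchangeable given $N$.

\emph{The last block.} Let $P_t$ be the law of the node depths generated by a particle born at time $T-t$, given that its clade survives to time $T$. We claim that, given $(H^*,D,W_0,\dots,W_{D-1})$, the block $W_D$ has law $P_{H^*}$.

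Follow the ancestral line of the rightmost survivor, starting from the founder. Let $v$ be its first particle whose clade does not contain the leftmost survivor. Then $v$ is born at time $T-H^*$, and $W_D$ is the reduced tree of the clade of $v$. The event that a particle with a given genealogical label plays this role is the intersection of two events: its clade survives, and a condition holds on the lives outside its clade. Those lives also determine $H^*,D,W_0,\dots,W_{D-1}$. The claim follows from the branching property, by summing over labels.

\emph{Proof of (a).} Suppose that the full tree is exchangeable given $N$. As $H^*$ and $D$ are symmetric functions of the node depths, this remains true given $H^*=t$ and $D=d$, for almost every $(t,d)$. Work under this conditioning. By exchangeability, the law of the concatenation $W_0\cdots W_d$, restricted to the event that the block lengths are $l_0,\dots,l_d$, is a measure $\Theta_l$ depending only on $l=l_0+\dots+l_d$.

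Let $P_t^{(j)}$ be the restriction of $P_t$ to length $j$. Let $U_i$ be the law of $W_0$, restricted to the event that $W_0$ has length $i$ and $W_1,\dots,W_{d-1}$ are empty. By the claim,
\[
\Theta_{i+j}=U_i\otimes P_t^{(j)},\qquad i,j\ge0 .
\]
The case $j=0$ shows that the number $P_t^{(0)}$ is positive, since the $\Theta_i$ do not all vanish. The cases $j=0$ and $j=1$ then give $\Theta_{i+1}=\Theta_i\otimes\psi$, with $\psi=P_t^{(1)}/P_t^{(0)}$. Thus $\Theta_l=\Theta_0\,\psi^{\otimes l}$. The total mass is $1$, so $|\psi|<1$ and the blocks are iid CPPs.

Conversely, if the blocks are iid CPPs, then the measure $\Theta_l=(1-|\psi|)^{d+1}\psi^{\otimes l}$ is symmetric and does not depend on the positions of the maxima. So the full tree is exchangeable given $N$.

\emph{Proof of (b).} Sufficiency is Theorem~\ref{thm:lambert}, transported by the quantile function of $\psi/|\psi|$, which may have atoms.

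For necessity, note that $P_t$ is now the law of the reduced tree at height $t$. Survival to any height has positive probability, since arbitrarily long lines of descent do. By (a) and the claim, $P_{H^*}$ is almost surely a CPP, for every $T$.

Suppose that some $P_t$ is not a CPP. Almost surely, no birth or death occurs in a small interval to the right of $t$, so $P_s\to P_t$ weakly as $s\downarrow t$. A probability law on finite sequences that is a weak limit of CPPs is a CPP, as one sees by passing to the limit in $(1-|\psi|)\psi^{\otimes l}$. So there is $\varepsilon>0$ such that no $P_s$ with $t<s<t+\varepsilon$ is a CPP.

Let $\tau$ be the first birth time of the founder. Choose $\tau_0$ in the support of the law of $\tau$ given that she has at least two daughters, and take $T=\tau_0+t+\varepsilon/2$. With positive probability, she has at least two daughters, $|\tau-\tau_0|<\varepsilon/2$, and all her daughters born by time $T$ have surviving clades. On this event, either her second daughter is born by time $T$, or she is herself alive at time $T$. In both cases $H^*=T-\tau\in(t,t+\varepsilon)$, a contradiction.
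\end{proof}

\section*{\textsc{Discussion}}

The representation of \cite{L18} uses two inputs: iid node depths given $N$, and a geometric $N$. For an exact representation, the second input can be relaxed to the moment condition of Theorem~\ref{thm:exact}, and no further. Although that theorem allows any mixture of iid laws, the laws $\Gamma_{q,k}$ always suffice, provided negative values of $q$ are included. Theorem~\ref{thm:main} needs no condition on $N$ at all. By mixing, its first inequality also applies when the rates or the height $T$ are random. As for the first input, Theorem~\ref{thm:cmj}(b) shows that within homogeneous branching processes it cannot be dispensed with.

For inference, Proposition~\ref{prop:bern} controls the common practice of using Bernoulli sampling when the population size is known. A test of level $\varepsilon$ under $\Gamma_{q_*,k}$ has level at most $\sqrt2\,\varepsilon$ under the exact law, for all $k$ and $n$. The two laws do not merge, however, unless $k/n\to1$. For large samples with $k/n\to0$, the distance from $\Pi_{k,n}$ to the whole of $\mathcal M_k$ tends to $\|\mathcal N(0,2/3)-\mathcal N(0,1)\|\approx0.098$. We have not proved that this number bounds $d_{k,n}$ for every finite $k$, nor that $C_{k,n}\le\sqrt{3n/(2n+k)}$ for every finite $k$. The bounds that we have for all $k$ and $n$ are those of Proposition~\ref{prop:bern}, Theorem~\ref{thm:main} and Corollary~\ref{cor:cond}.

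We close with related work. Genealogies of $k$-samples from Galton--Watson processes, possibly nonbinary, were described by Harris, Johnston and Roberts \cite{HJR20} and by Johnston \cite{J19}. Johnston and Lambert \cite{JL} showed that uniform sampling is a mixture of Bernoulli or Poisson samplings for very general random populations. These mixtures need not have iid components, and for a population of fixed size the identity is a tautology. Formulas conditional on the population size appear in \cite{S09,LS13,L18}, and in the large-population limit in \cite{CPW21,BG26}. Bocharov and Harris \cite{BH26} recently obtained, for samples taken below the conditioning level of a Brownian tree, a difference of two mixtures. Sufficient conditions for a reduced tree to be a CPP are given in \cite{L10,LS13}. We know of no earlier version of the criterion in Theorem~\ref{thm:exact}, of the bounds in Theorem~\ref{thm:main}, or of the converse in Theorem~\ref{thm:cmj}.

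Several of our tools are borrowed. Deriving de Finetti theorems from positive definiteness is the approach of Ressel \cite{R85}. Writing a likelihood ratio as a ratio of local probabilities is classical in finite de Finetti theory; see Diaconis and Freedman \cite{DF87}. Their bounds are useful when a small fraction of the coordinates is observed, whereas our node depths involve $k-1$ of the $k+1$ gaps. Han and Niles-Weed \cite{HNW} showed that noise can keep an exchangeable vector within bounded $\chi^2$ divergence of a product law even when all coordinates are observed. They treat random permutations of a fixed list, and also use a saddle-point estimate for symmetric polynomials. Theorem~\ref{thm:main} is a result of the same kind for gaps with a fixed sum, with a pointwise bound and the optimal constant. The curve in Lemma~\ref{lem:contour} is the steepest-descent path of $z^{-m}(1-z)^{-k}$, a discrete analogue of Talbot's contour \cite{T79}.

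\end{document}
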